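\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Ass}[thm]{Assumption}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Inviscid limits with a non-zero defect]{Smooth data whose inviscid limit is not a weak solution of the Euler-alignment/Aw--Rascle--Zhang model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measure solutions of the pressureless Euler-alignment system arise as inviscid limits of a Navier--Stokes system with viscosity proportional to the density. Their momentum equation contains a defect measure. We prove that this measure can be non-zero for a fixed smooth initial datum without vacuum, in every dimension $d\ge2$ and for every constant communication weight, the pressureless Euler system included. There is no forcing, and the viscous solutions are smooth, unique and have uniformly bounded velocities. Along a sequence of viscosities they converge to a limit which is a weak solution of neither the Euler-alignment system nor its Aw--Rascle--Zhang formulation. We also show that perturbations of a datum which vanish in $C^\infty$ can produce a continuum of different inviscid limits.
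\end{abstract}

\maketitle

\section{Introduction}

The hydrodynamic description of anticipation dynamics \cite{ST} leads to the Euler-alignment system
\begin{equation}\label{EA}
\left\{\begin{aligned}
&\partial_t\rho+\DIV(\rho u)=0,\\
&\partial_t(\rho u)+\DIV(\rho u\otimes u)+\rho\int_{\R^d}D^2K(x-y)(u(x)-u(y))\rho(y)\diff y=0.
\end{aligned}\right.
\end{equation}
In terms of $w=u+\nabla K\star\rho$ it becomes the nonlocal Aw--Rascle--Zhang (ARZ) system
\begin{equation}\label{ARZ}
\partial_t\rho+\DIV(\rho u)=0,\qquad \partial_t(\rho w)+\DIV(\rho w\otimes u)=0.
\end{equation}
Classical solutions can break down in finite time. A natural way to continue them is to let $\eps\to0$ in the degenerate Navier--Stokes system
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_t\rho+\DIV(\rho u)=0,\\
&\partial_t(\rho u)+\DIV(\rho u\otimes u)+\rho\int_{\R^d}D^2K(x-y)(u(x)-u(y))\rho(y)\diff y=\eps\DIV(\rho\D u).
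\end{aligned}\right.
\end{equation}
Wo\'znicki and Zatorska \cite{WZ} carried this out. They obtained global measure solutions of \eqref{EA} and \eqref{ARZ}, in which the momentum flux contains an additional positive semi-definite measure $\mu$, and they proved that $\mu=0$ while a strong solution exists. This leaves the question whether $\mu$ is an artefact of the compactness method, or whether the inviscid limit can really fail to solve the equations.

In one dimension, defects are not needed. The theory of sticky particles provides global weak solutions \cite{BG,NS,BGSW}, also with alignment \cite{LT,Ga}, and the inviscid limit of a viscous pressureless gas was studied by Boudin \cite{Bo}. In several dimensions, inviscid limits have been identified in the presence of a strong solution \cite{CWZ,WZ}, and weak-strong uniqueness was recently extended in \cite{GRSW}. Beyond that regime, Bressan and Nguyen \cite{BN} showed that the sticky dynamics is ill-posed for rough data, and Bianchini and Daneri \cite{BDa} showed that generic measure data evolve without collisions. Carrillo, Choi and Tadmor \cite{CCT} constructed solutions with a Reynolds stress by letting trajectories cross freely, which is precisely what viscosity resists. For incompressible fluids, the classical examples of non-trivial measure-valued limits \cite{DM} have their oscillations or concentrations built into a sequence of initial data.

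The purpose of this paper is to show that the defect is real, and that it can be generated by the viscous dynamics from a single smooth datum (Theorem \ref{thm:main}). To our knowledge no such example was known for \eqref{NS}. Thus the measure $\mu$ cannot be removed from the convergence theorem of \cite{WZ}, even for smooth data and smooth approximate solutions. Our second result (Theorem \ref{thm:continuum}) shows that the limit is not stable under perturbations of the data which vanish in $C^\infty$.

We use planar, rotationally symmetric flows with swirl. In the limit, mass concentrates on circles, which we call rings. Viscosity equalizes the swirl within a ring that is held together by compression. Two rings whose distance tends to zero slowly enough do not interact, however. They occupy the same circle in the limit with different angular velocities, and this produces a stress in the azimuthal direction.

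The difficulty is to keep two rings slightly apart when the datum may not depend on $\eps$. We arrange two successive tangential contacts between three rings. If the inner two rings can touch without fusing, a defect appears at the first contact. If they always fuse, we make their approach so flat that the viscous rings fuse a little earlier than the inviscid ones. Fusion reduces the total centrifugal force. The fused ring therefore lags behind its inviscid path and narrowly misses the third ring, so a defect appears at the second contact. This alternative makes rates of convergence unnecessary.

We borrow the effective velocity of Bresch and Desjardins \cite{BD} and the description of sticky particles by monotone maps from \cite{NS,BGSW}. The sensitivity of sticky dynamics to near misses also underlies \cite{BN,BDa}. Our results concern constant communication weights, special data and a sequence of viscosities. We do not decide whether the whole viscous family converges for these data.

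Section \ref{sec:main} contains the statements. In Section \ref{sec:lag} we introduce a Lagrangian system, and in Section \ref{sec:app} we derive it from \eqref{NS}. The data are constructed in Section \ref{sec:data} and the main theorems are proved in Section \ref{sec:proofs}. The viscous solutions are constructed in Appendix \ref{app}.

\section{Notation, assumptions and main results}\label{sec:main}

We write $\D u=(\nabla u+\nabla u^T)/2$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The space $C_b^\infty$ consists of the functions which are bounded together with all their derivatives. The set $\mathcal P(\R^d)$ of probability measures carries the flat metric. In the plane, $r=|x|$, $e=x/r$ and $e^\perp=x^\perp/r$.

\begin{Ass}[The kernel]\label{ass:K}
$K(x)=\kappa|x|^2/2$ with $\kappa\ge0$.
\end{Ass}

\begin{Def}
A \emph{regular solution} of \eqref{NS} on $[0,T]$ is a smooth solution such that $\rho(t,\cdot)$ is a positive probability density and $u,\nabla\log\rho\in C_b^\infty([0,T]\times\R^d)$.
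\end{Def}

\begin{Def}[\cite{WZ}]
A \emph{measure solution} of \eqref{EA} consists of $\rho\in C([0,T];\mathcal P(\R^d))$ with bounded second moments, $u\in L^\infty(0,T;L^2(\diff\rho_t))$, and a bounded measurable family $\mu_t$ of positive semi-definite matrix-valued measures. It satisfies \eqref{EA} and the initial conditions in the sense of distributions, with $\rho u\otimes u+\mu$ in place of $\rho u\otimes u$, and for a.e.\ $t$
\[
\int|u|^2\diff\rho_t+\tr\mu_t(\R^d)+\kappa\int_0^t\!\!\iint|u(x)-u(y)|^2\diff\rho_{t'}(x)\diff\rho_{t'}(y)\diff t'\le\int|u_0|^2\diff\rho_0 .
\]
The pair $(\rho,u)$ is a \emph{weak solution} if it satisfies \eqref{EA} itself in the sense of distributions.
\end{Def}

We say that $(\rho^n,u^n)$ \emph{converges} to $(\rho,u,\mu)$ if $\rho^n\to\rho$ in $C([0,T];\mathcal P(\R^d))$, and $\rho^nu^n\rightharpoonup\rho u$ and $\rho^nu^n\otimes u^n\rightharpoonup\rho u\otimes u+\mu$ as measures on $[0,T]\times\R^d$.

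\begin{thm}\label{thm:main}
Let $d\ge2$ and let $K$ satisfy Assumption \ref{ass:K}. There exist $T>0$, an exponentially decaying probability density $\rho_0>0$ and a velocity $u_0$, with $u_0,\nabla\log\rho_0\in C_b^\infty(\R^d)$, such that the following hold.
\begin{enumerate}
\item For all small $\eps>0$, system \eqref{NS} has a unique regular solution $(\rho^\eps,u^\eps)$ on $[0,T]$ with datum $(\rho_0,u_0)$, and $u^\eps$ is bounded uniformly in $\eps$.
\item Along a sequence $\eps_n=1/N_n\to0$, with $N_n\in\mathbb N$, these solutions converge to a measure solution $(\rho,u,\mu)$ such that $\DIV\mu_t\neq0$ for a.e.\ $t$ in a non-empty open interval.
\end{enumerate}
In particular, $(\rho,u)$ is not a weak solution of \eqref{EA}. If $d=2$, then $u_0$ has compact support.
\end{thm}

\begin{cor}
With $w=u+\nabla K\star\rho$, the limit in Theorem \ref{thm:main} is not a weak solution of \eqref{ARZ}.
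\end{cor}
\begin{proof}
Our solutions have zero momentum and centre of mass at the origin, so $w=u+\kappa x$. The two equations for $(\rho,u,\mu)$ then give $\partial_t(\rho w)+\DIV(\rho w\otimes u)=-\DIV\mu$.
\end{proof}

We say that data $(\rho_0^n,u_0)$ \emph{converge smoothly} to $(\rho_0,u_0)$ if the functions $\rho_0^n-\rho_0$ are supported in a fixed set $\{x_1^2+x_2^2\le C\}$ and $\rho_0^n/\rho_0\to1$ uniformly with all derivatives.

\begin{thm}\label{thm:continuum}
Let $d\ge2$ and let $K$ satisfy Assumption \ref{ass:K}. There exist $T>0$, a datum $(\rho_0,u_0)$ with the regularity stated in Theorem \ref{thm:main}, and a continuum of measure solutions with this datum and pairwise different densities. Each of them is a limit of regular solutions of \eqref{NS} whose viscosities tend to zero and whose data converge smoothly to $(\rho_0,u_0)$.
\end{thm}

It suffices to prove both theorems for $d=2$. Indeed, a planar solution $(\rho,u)$ gives the solution $(c\rho(t,x')e^{-\langle x''\rangle},(u(t,x'),0))$ on $\R^2\times\R^{d-2}$, and uniqueness is proved in Appendix \ref{app} for all $d$. From now on $d=2$, and all data belong to the following class.

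\begin{Ass}[The initial data]\label{ass:data}
The probability density $\rho_0$ is smooth, positive, radial, and a multiple of $e^{-\langle x\rangle}$ for large $|x|$. The velocity $u_0=a_0(r)e+b_0(r)e^\perp$ belongs to $C_c^\infty(\R^2)$, and
\[
|u_0|\le3+3\kappa,\qquad a_0+\kappa r\ge0,\qquad b_0\ge0,\qquad b_0=0\ \text{ for }r\le1/2.
\]
\end{Ass}

For such data the total momentum vanishes, and the alignment term in \eqref{NS} equals $\kappa\rho u$.

\section{Basic definitions and auxiliary lemmas in mass coordinates}\label{sec:lag}

We first describe the system satisfied by inviscid limits. Below, $m\in(0,1)$ labels circles of particles by the mass they enclose, $s$ is a rescaled time, and $|I|$ is the mass of a set $I$ of labels. The unknowns are the radius $X$, an effective radial velocity $W$, a contact impulse $h$, the angular momentum $G$ and the centrifugal force $F$. The constant $C_0\ge1$ will depend only on $\kappa$.

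\begin{Def}
A \emph{Lagrangian solution} on $[0,S]$ is a collection $(X,W,h,G,F)$ with the following properties.
\begin{enumerate}
\item[(L1)] The function $X(s,\cdot)\in L^2(0,1)$ is non-negative, non-decreasing and left-continuous, and
\[
\partial_sX=W-\partial_mh,\qquad\partial_sW=F,\qquad|\partial_sX|\le C_0(1+X(0,m)).
\]
For a.e.\ $s$, the function $h(s,\cdot)\ge0$ is Lipschitz and vanishes at $0$ and $1$, and $X(s,\cdot)$ is constant on each component of $\{h(s,\cdot)>0\}$. We call these components \emph{clusters}.
\item[(L2)] $0\le G\le C_0X$, \ $0\le F\le C_0\min\{1,G\}$, \ and $G^2\le FX^3$.
\item[(L3)] There is a weakly continuous family of measures $\gamma_s$, equal to $X(s,\cdot)_\#(G\diff m)$ for a.e.\ $s$, such that
\[
\frac{\diff}{\diff s}\int\chi(x-\beta(s))\diff\gamma_s(x)=\int_0^1G\,\chi'(X-\beta)(\partial_sX-\beta')\diff m
\]
in distributions, whenever $\beta$ is Lipschitz and $\chi'\in C_c(\R)$.
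\item[(L4)] For a.e.\ $s$, the functions $G$ and $F$ are constant on each cluster $I$, and there $FX^3|I|^2\le\gamma_s(\{X\})^2$.
\end{enumerate}
\end{Def}

Different clusters may have the same position. Since trajectories are ordered, labels at the same position have the same velocity at a.e.\ time. Hence, for a.e.\ $s$,
\begin{equation}\label{mean}
\partial_sX=\frac1{|I|}\int_IW\diff m\quad\text{on each cluster }I,\qquad\partial_sX=W\quad\text{a.e.\ elsewhere}.
\end{equation}

\begin{lem}\label{lem:comp}
Suppose that $\widetilde X(s,m)=X(s_1,m)+\int_{s_1}^sW(\sigma,m)\diff\sigma$ is non-decreasing in $m\in(p,q)$ for all $s\in[s_1,s_2]$. If $h(s,p)=0$ for a.e.\ such $s$, then $X\le\widetilde X$ on $[s_1,s_2]\times(p,q)$. If $h(s,q)=0$ for a.e.\ such $s$, then $X\ge\widetilde X$ there.
\end{lem}
\begin{proof}
Put $\zeta=(X-\widetilde X)_+$. Then $\frac12\frac{\diff}{\diff s}\int_p^q\zeta^2=-\int_p^q\zeta\,\partial_mh$. On each component of $\{h>0\}\cap(p,q)$, the function $\zeta\ge0$ is non-increasing and $h$ vanishes at the left endpoint. Integrating by parts on each component gives $\int_p^q\zeta\,\partial_mh\ge0$. The second claim is symmetric.
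\end{proof}

\begin{lem}\label{lem:flux}
Let $\beta$ be Lipschitz and $c>0$. If $\partial_sX\ge\beta'$ a.e.\ on $\{\beta-c<X<\beta\}$, then $\gamma_s(\{x<\beta(s)\})$ is non-increasing. If $\partial_sX\le\beta'$ a.e.\ on $\{\beta<X<\beta+c\}$, then $\gamma_s(\{x>\beta(s)\})$ is non-increasing.
\end{lem}
\begin{proof}
In (L3), take monotone functions $\chi$ which increase pointwise to the indicator of the relevant open half-line, and use $G\ge0$.
\end{proof}

The next lemma shows that clusters never break up.

\begin{lem}\label{lem:stick}
\begin{enumerate}
\item Let $X(s_1,\cdot)$ be constant on $J=(p,q)$, and put
\[
H(s,m)=\int_p^m\Big(W(s,m')-\frac1{|J|}\int_JW(s,\cdot)\Big)\diff m'.
\]
If $H(s_1,m)\ge c\dist(m,\partial J)$ on $J$ for some $c>0$, then $h(s,\cdot)>0$ on $J$ for a.e.\ $s>s_1$.
\item After a null set of times is discarded, the set $\{h(s,\cdot)>0\}$ is non-decreasing in $s$.
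\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $|\partial_sH|\le C_0\dist(m,\partial J)$, we have $H>0$ on $J$ for $s_1\le s\le s_1+c/(2C_0)$. Let $\overline X$ be the mean of $X$ over $J$. As $h\diff_mX=0$, for these times
\[
\frac12\frac{\diff}{\diff s}\int_J(X-\overline X)^2=\int_J(X-\overline X)\,\partial_m(H-h)=-\int_JH\diff_mX-\big[h(X-\overline X)\big]_{p+}^{q-}\le0 .
\]
Thus $X$ stays constant on $J$. Then $h-H$ is affine on $J$ and non-negative at the endpoints, so $h\ge H>0$. By (L4), $F$ is constant on $J$, and therefore $H$ does not change in time. We can now repeat the argument with the same time step.

(2) Let $s_1$ be a time at which (L1) and \eqref{mean} hold. By Sard's theorem for Lipschitz functions of one variable, for a.e.\ $k>0$ the function $h(s_1,\cdot)$ has a non-zero derivative wherever it equals $k$. Part (1) applies to each component of $\{h(s_1,\cdot)>k\}$, because $H=h-k$ there. Hence every compact interval in $\{h(s_1,\cdot)>0\}$ lies in $\{h(s,\cdot)>0\}$ for a.e.\ $s>s_1$. For each compact interval with rational endpoints, discard the infimum of the times $s_1$ at which it is so contained, together with the null set of later times at which it is not.
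\end{proof}

Statements about clusters will always refer to the remaining times. In particular, if $p$ is an endpoint of a cluster at time $s$, then $h(\sigma,p)=0$ for a.e.\ $\sigma<s$.

\section{The viscous approximation and its convergence}\label{sec:app}

\begin{thm}\label{thm:visc}
There are $T_0,C>0$, depending only on $\kappa$, with the following property. Let the datum satisfy Assumption \ref{ass:data}, and let $0<\eps\le1$ with $\eps\|\nabla\log\rho_0\|_\infty\le1$. Then \eqref{NS} has a unique regular solution on $[0,T_0]$. It has the form $\rho=\rho(t,r)$, $u=a(t,r)e+b(t,r)e^\perp$, and with $Z=\eps\partial_r\log\rho$ it satisfies
\begin{gather}
|a|+|b|+|Z|\le C,\qquad b\ge0,\qquad b^2/r\le C\min\{1,e^{(r-1/4)/\eps}\},\label{bounds}\\
(\partial_t+a\partial_r)(a+\kappa r+Z)=b^2/r.\label{BD}
\end{gather}
For fixed $\eps$, smooth convergence of such data implies locally uniform convergence of the solutions.
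\end{thm}

The proof is given in Appendix \ref{app}. Fix $T\le T_0$. Let $r(t,m)$ be the radius of the centred disc of mass $m$, so that $\partial_tr=a$, and regard all fields as functions of $(t,m)$. Put $s=(e^{\kappa t}-1)/\kappa$, with $s=t$ if $\kappa=0$, and let $S$ correspond to $T$. Define
\[
X^\eps=e^{\kappa t}r,\quad W^\eps=a+\kappa r+Z,\quad h^\eps=-\int_m^1Z\diff m',\quad G^\eps=X^\eps b,\quad F^\eps=b^2/X^\eps .
\]
By \eqref{BD}, we have $\partial_sX^\eps=W^\eps-\partial_mh^\eps$ and $\partial_sW^\eps=F^\eps$. Note that $\kappa$ has disappeared from these equations.

\begin{prop}\label{prop:limit}
Let $\eps_n\to0$, and let the data satisfy Assumption \ref{ass:data} and converge smoothly. Along a subsequence the following hold.
\begin{enumerate}
\item $X^n\to X$ in $C([0,S];L^2)$, and $(W^n,h^n,G^n,F^n)\rightharpoonup(W,h,G,F)$ weakly in $L^2$. The limit is a Lagrangian solution.
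\item The solutions converge to a measure solution $(\rho,u,\mu)$. For a.e.\ time we have $\DIV\mu_t\ne0$ whenever $G$ is not a.e.\ constant on some interval on which $X$ is constant.
\item As long as $\partial_tv+v\cdot\nabla v+\kappa v=0$, $v(0)=u_0$, has a solution in $C_b^\infty$, the functions $X,W,G$ are those of the flow of $v$, and $h=0$.
\end{enumerate}
\end{prop}

\begin{proof}
\underline{Step 1: weak limits.} The functions $r^n$ are monotone in $m$, uniformly Lipschitz in $t$, and bounded by $C(1+|\log(1-m)|)$. The theorems of Helly and Arzel\`a--Ascoli give the convergence of $X^n$. By \eqref{bounds}, the remaining quantities, as well as $a^n,b^n,Z^n$, converge weakly. Property (L2) follows from \eqref{bounds} and $(G^n)^2=F^n(X^n)^3$. Here we use that $F^n\le CG^n$ where $r^n\ge1/8$, while $F^n\to0$ uniformly where $r^n\le1/8$.

Integration by parts in $x$ gives
\begin{equation}\label{h}
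h^\eps=2\pi\eps r\rho+2\pi\eps\int_r^\infty\rho\diff r'\ge0,\qquad\int_0^1Zr\diff m=-2\eps .
\end{equation}
In the limit, $h\ge0$, $h(s,1)=0$, and $0=-\int X\partial_mh=h(s,0)X(s,0+)+\int h\diff_mX$. So $X$ is constant on clusters. If $h(s,0)>0$ on a set of times of positive measure, then at a.e.\ such time $X=\partial_sX=0$ on the first cluster. There $\partial_mh=W\ge W(0,\cdot)\ge0$, which is impossible because $h$ vanishes at the right endpoint. This proves (L1).

\underline{Step 2: strong convergence of $a^n$.} From $|\nabla\log\rho^n|\le C/\eps_n$ and $\int\rho^n=1$ we get $\rho^n\le C\eps_n^{-2}$. The first moments are bounded, so $\int\rho^n\log\rho^n$ is bounded below. Hence
\[
\int_0^T\!\!\int_0^1a^nZ^n\diff m\diff t=\eps_n\Big[\int\rho^n\log\rho^n\diff x\Big]_0^T\longrightarrow0 .
\]
Also $\int aZ\diff m=0$ for the limit, since $a$ is constant on clusters and $Z=\partial_mh$. Integrating by parts in time with $a^n=\partial_tr^n$, and using the strong convergence of $r^n$, we find $\iint a^nW^n\to\iint aW$. Since $(a^n)^2=a^n(W^n-\kappa r^n-Z^n)$, it follows that $a^n\to a$ strongly in $L^2$. The functions $\int_m^1W^n$ converge uniformly. Thus, along a subsequence, $h^n(s,\cdot)\to h(s,\cdot)$ uniformly for a.e.\ $s$.

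\underline{Step 3: angular momentum.} The energy identity gives $\eps\iint\rho|\D u|^2\le C$. Test the momentum equation with $e^{\kappa t}\chi(e^{\kappa t}|x|-\beta(s))\,x^\perp$. Since $\D x^\perp=0$, the viscous term is $O(\sqrt\eps)$ in $L^2(0,T)$. Consequently the tight measures $X^n(s,\cdot)_\#(G^n\diff m)$ converge weakly, for every $s$, to a continuous family $\gamma_s$. Step 2 allows us to pass to the limit in the flux, and (L3) follows.

\underline{Step 4: mixing in clusters.} Let $\Omega=b/r$. We have $|\D u|^2\ge\frac12r^2(\partial_r\Omega)^2$ and $\partial_r=2\pi r\rho\,\partial_m$. Therefore
\[
\int_0^T\!\!\int_0^1r^2(2\pi\eps r\rho)^2(\partial_m\Omega)^2\diff m\diff t\le C\eps .
\]
Along a subsequence, the inner integral tends to zero for a.e.\ time. Fix a compact interval $J$ with rational endpoints, and consider the times at which $J$ lies in a cluster with $X>0$. At a.e.\ such time, $X^n$ converges uniformly on $J$ to a positive constant. The second summand of $h^\eps$ in \eqref{h} is at most $\eps/r$, so $\eps_nr^n\rho^n$ is bounded below on $J$ by Step 2. Hence the oscillations of $\Omega^n$, $G^n$ and $F^n$ on $J$ tend to zero.

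Moreover, $G^n\ge0$ gives $\limsup\int_JG^n\le\gamma_s(\{X\})$, and so
\[
\limsup_n\ \sup_JF^n\le\frac{\gamma_s(\{X\})^2}{|J|^2X^3}.
\]
These properties pass to the weak limits by dominated convergence and Fatou's lemma. Exhausting each cluster by such intervals proves (L4). Where $X=0$, it holds because $G=F=0$.

\underline{Step 5: the defect.} We have $b^n\rightharpoonup b$, where $Xb=G$, and $(b^n)^2\rightharpoonup FX\ge b^2$. Let $\mathbb E$ denote averaging over the level sets of $X(s,\cdot)$. Since $a^n$ converges strongly and $\mathbb Ea=a$, the solutions converge to
\[
u=a\,e+(\mathbb Eb)\,e^\perp,\qquad\mu=\big(\mathbb E(FX)-(\mathbb Eb)^2\big)\,e^\perp\otimes e^\perp\,\rho ,
\]
where $\rho_t$ is the radial measure with quantile function $r(t,\cdot)$. The viscous stress is $O(\sqrt\eps)$ in $L^1$, and the energy inequality passes to the limit by lower semicontinuity. So $(\rho,u,\mu)$ is a measure solution, and
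\[
\tr\mu_t(\R^2)\ge\int_0^1(b-\mathbb Eb)^2\diff m .
\]
If $\DIV\mu_t=0$, testing with cut-offs of the field $x$ gives $\tr\mu_t(\R^2)=0$, as in \cite{FH}. This proves (2).

\underline{Step 6: classical solutions.} The usual relative energy computation gives
\[
\frac{\diff}{\diff t}\int\rho^n|u^n-v|^2\le2\|\nabla v\|_\infty\int\rho^n|u^n-v|^2+C\eps_n\|\nabla v\|_\infty^2 .
\]
Hence $\int\rho^n|u^n-v|^2\to0$. Gr\"onwall's lemma applied to $\partial_tr^n=a^n$ identifies $X$, and then $G$, $F$, $W$ and $h$.
\end{proof}

\section{Construction of the initial data}\label{sec:data}

We use four parameters $\theta,\delta,s_0,\eta$. They are chosen in this order, each sufficiently small in terms of $\kappa$ and the preceding ones. We write $o(1)$ for quantities which this choice makes arbitrarily small. Constants in $O(\eta)$ may depend on $\theta,\delta,s_0$. The final time will satisfy $S\le n_0\theta$ with $n_0=n_0(\kappa)$, so Theorem \ref{thm:visc} applies.

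From now on particles are labelled by their initial radius $z$, and $\diff m=\lambda(z)\diff z$. The density $\rho_0$ is the normalization of $\lambda(|x|)/|x|$. Properties (L1)--(L4) do not depend on the unit of mass, so we leave the \emph{weight} $\lambda$ unnormalized.

\subsection{The initial velocity}
Let $\psi$ be smooth, equal to $1$ on $(-\infty,-\delta]$, to $1-y$ for $y\in[\delta,1-\delta]$, and to $0$ on $[1+\delta,\infty)$. Take it concave on $[-\delta,\delta]$ and convex on $[1-\delta,1+\delta]$, with $\psi'>-1$ outside $[\delta,1-\delta]$. Let $0\le\varphi\le1$ be smooth and supported in $[1/4,3/4]$, with $\varphi(1/2)=1$. Put
\[
z_i=1+(i-2)\theta^2\quad(i=1,2,3),\qquad\delta_1=1-2\delta,\qquad\delta_2=\delta_3=\delta,
\]
and for $1/2\le z\le2$ define
\[
V(z)=\sum_{i=1}^3\delta_i\,\psi\Big(\frac{z-z_i}{\delta_is_0}\Big),\qquad G_0(z)=\sum_{i=2}^3(i-1)\,\varphi\Big(\frac{z-z_i}{\delta s_0}\Big).
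\]
Extend $G_0$ by zero. Extend $V$ smoothly, with $V'\ge0$ outside $[1/2,2]$, so that $V=0$ near $0$ and $V=\kappa z$ for $z\ge3$.

On $[1/2,2]$ the function $V$ has four plateaus, with values $1,2\delta,\delta,0$. Each of the three transitions consists of a \emph{core} $\Sigma_i$, on which $\xi=z+s_0V$ equals a constant $\xi_i$, and two \emph{shoulders}. On the shoulders of $\Sigma_i$, monotonicity of $\xi'$ gives
\begin{equation}\label{shoulder}
|\xi(z)-\xi_i|\le2\delta\delta_is_0\,\xi'(z).
\end{equation}
We define the initial velocity by
\[
a_0=W_0-\kappa z,\qquad b_0=G_0/z,\qquad\text{where}\quad z+s_0W_0=\sqrt{\xi^2-s_0^2G_0^2/z^2}.
\]
Thus $W_0=V$ where $G_0=0$. On the support of $G_0$ we have $W_0=V+O(s_0)>0$. The conditions on $u_0$ in Assumption \ref{ass:data} hold.

Let $w_0=u_0+\kappa x$. The inviscid characteristics, multiplied by $e^{\kappa t}$, are the lines $x+sw_0(x)$. Their distance $X$ from the origin satisfies
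\[
X^2=(1-s/s_0)z^2+(s/s_0)\xi^2-s(s_0-s)|w_0|^2 .
\]
For $s<s_0$ we have $\partial_zX>0$. Outside the cores this follows from $X=z+sV$ and $V'\ge-1/s_0$. In the cores it follows from the formula above and $s_0^2\,\partial_z|w_0|^2=O(s_0/\delta)$. Hence the inviscid solution is smooth for $s<s_0$. By Proposition \ref{prop:limit}(3) and continuity in time, every inviscid limit satisfies
\begin{equation}\label{s0}
X(s_0,\cdot)=\xi,\qquad\gamma_{s_0}=L_2\,\delta_{\xi_2}+L_3\,\delta_{\xi_3},\qquad L_i:=\int_{\Sigma_i}G_0\diff m,
\end{equation}
where $\delta_{\xi_i}$ is a Dirac mass. Outside the cores, $W(s_0,\cdot)=V$. In the cores,
\[
W(s_0,\cdot)=\big((z+s_0W_0)W_0+s_0G_0^2/z^2\big)/\xi=V+O(s_0),\qquad\partial_zW(s_0,\cdot)=-1/s_0+O(1/\delta)<0 .
\]
In particular, $W(s_0,\cdot)$ is non-increasing on $[1/2,2]$.

\subsection{Formation of three rings}
Choose a smooth positive weight $\lambda_*$, compatible with Assumption \ref{ass:data}, as follows. Outside the cores, $\lambda_*\le\eta$ and the total mass is at most $\eta$. Each core has mass $1$. In $\Sigma_1$ this mass is concentrated near the label where $V=\theta$, and in $\Sigma_2,\Sigma_3$ near the midpoints. We can thus arrange that $L_i=i-1+O(\eta)$ and $\int_{\Sigma_i}W(s_0,\cdot)\diff m=v_i+O(\eta)$, where
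\[
v_1=\theta,\qquad v_2=\tfrac32\delta+O(s_0),\qquad v_3=\tfrac12\delta+O(s_0).
\]

In this subsection, $\lambda$ is any admissible weight which equals $\lambda_*$ for
\[
z\ge z_*:=1-(4C_0+1)\theta,
\]
and we consider any limit given by Proposition \ref{prop:limit}. By Lemma \ref{lem:stick}, for $s>s_0$ the interior of $\Sigma_i$ lies in a growing cluster $I_i(s)$. We call it \emph{ring $i$} and denote its position by $R_i(s)$. By the speed bound in (L1), labels $z\le z_*$ satisfy $X\le1-\theta$ up to time $2\theta$. Likewise, labels outside $[1/2,2]$ stay at distance at least $1/4$ from the rings up to time $S$.

\begin{lem}\label{lem:rough}
Let $x_1(\sigma)=\sigma-1$, $x_2(\sigma)=\sigma^2/2$ and $x_3(\sigma)=1+2\sigma^2$. On $[s_0,2\theta]$,
\begin{equation}\label{rough}
R_i'=v_i+(i-1)^2\int_{s_0}^sR_i^{-3}\diff\sigma+O(\eta),\qquad R_i=1+\theta^2\big(x_i(s/\theta)+o(1)\big).
\end{equation}
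\end{lem}
\begin{proof}
As long as the rings are at least $\theta^2/10$ apart, apply (L3) with $\beta=R_i$ and a cut-off $\chi$ which equals $1$ near $0$ and is supported in $(-\theta^2/20,\theta^2/20)$. The labels in this neighbourhood, apart from $\Sigma_i$, have total mass at most $\eta$. So both $\int_{\Sigma_i}G$ and $\gamma_s(\{R_i\})$ equal $L_i+O(\eta)$. By (L2) and (L4), $F=(i-1)^2R_i^{-3}+O(\eta)$ on $\Sigma_i$. Now \eqref{mean} gives the first formula, and integration gives the second. Since $x_2-x_1\ge1/2$ and $x_3-x_2\ge1$, the separation persists up to time $2\theta$.
\end{proof}

Let $\bar s$ be the first time at which $R_2=R_3$, or $\bar s=S$ if there is none. Let $\F(s)$ be the interior of the set of labels outside the three rings. It decreases in time. Write $\ell_z(s)=z+sV(z)$.

\begin{lem}\label{lem:free}
For $s_0<s<\bar s$, we have $G=0$ and $X=\ell_z$ a.e.\ on $(s_0,s)\times\F(s)$. For $s\ge2\theta$, the set $\F(s)$ contains no label between $\Sigma_1$ and $\Sigma_3$.
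\end{lem}
\begin{proof}
We first work up to time $2\theta$. Suppose that the first claim holds for all $s<s'$, which is vacuous for $s'=s_0$. We prove it for $s<s'+\delta/(10C_0)$. By (L2),
\begin{equation}\label{Wfree}
V\le W(\sigma,\cdot)\le V+\delta/10\qquad\text{on }\F(\sigma),\quad s_0<\sigma\le s.
\end{equation}

\underline{Step 1: the lines do not cross.} By \eqref{mean}, \eqref{rough} and \eqref{Wfree}, up to time $2s_0$ a shoulder label outside $I_i$ approaches $R_i$ with speed at least $c_i$, where $c_1=\theta/2$ and $c_2=c_3=\delta/4$. By \eqref{shoulder}, it joins $I_i$ before time $s_0+s_0\xi'(z)/2$. Shoulder labels in $\F(s)$ therefore satisfy
\[
\partial_z\ell_z(\sigma)\ge\xi'(z)-(\sigma-s_0)/s_0>0\qquad(s_0\le\sigma\le s).
\]
All other labels in $\F(s)$ have $V'\ge0$. So $\ell_z(\sigma)$ is strictly increasing in $z$ on each component of $\F(s)$.

\underline{Step 2: the outer side of a ring.} Let $i\in\{2,3\}$. Consider the labels $z\le2$ in the component of $\F(\sigma)$ immediately outside $I_i(\sigma)$. Those near the ring have velocity at most $R_i'-\delta/4$, again by \eqref{mean}, \eqref{rough} and \eqref{Wfree}. In particular, they lie strictly outside $R_i$ for a.e.\ $\sigma$. Lemma \ref{lem:flux} and \eqref{s0} give
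\begin{equation}\label{outer}
\gamma_\sigma(\{x>R_3\})=0,\qquad\gamma_\sigma(\{x>R_2\})\le L_3 .
\end{equation}
Hence $G=0$ on the outermost component of $\F(s)$.

\underline{Step 3: the inner side of a ring.} Let $(q,p)$ be the component of $\F(s)$ immediately inside $I_i(s)$. Then $h(\sigma,q)=h(\sigma,p)=0$ for a.e.\ $\sigma<s$. Labels in $[1/2,p)$ have $W\ge W(s_0,\cdot)\ge V(p)$. By \eqref{mean}, those near the rings move with speed at least $V(p)$. Consequently $X(\sigma,p)\ge\ell_p(\sigma)$, and only labels smaller than $p$ can lie below $\ell_p$. Lemma \ref{lem:flux} with $\beta=\ell_p$ gives
\[
\gamma_\sigma(\{x<\ell_p\})=0\quad\text{if }i\le2,\qquad\gamma_\sigma(\{x<\ell_p\})\le L_2\quad\text{if }i=3 .
\]
The total mass of $\gamma_\sigma$ is $L_2+L_3$. So for $i=3$, the bound \eqref{outer} implies $\gamma_\sigma(\{R_2<x<\ell_p\})=0$. In all cases, $G=F=0$ a.e.\ on the part of $(s_0,s)\times(q,p)$ where $X<\ell_p$.

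Fix $z'\in(q,p)$. As long as $X(\sigma,z')<\ell_p(\sigma)$, we have $W=V$ on $(q,z')$. Lemma \ref{lem:comp} and Step 1 then give $X(\sigma,z')\le\ell_{z'}(\sigma)<\ell_p(\sigma)$. By continuity this holds up to time $s$. Hence $G=0$ on $(s_0,s)\times(q,p)$.

\underline{Step 4: conclusion.} Both parts of Lemma \ref{lem:comp} now apply to each component of $\F(s)$, so $X=\ell_z$ there. This proves the first claim up to time $2\theta$. Lines starting between the rings move by only $o(\theta^2)$ during this time. Since $x_1(2)>x_2(0)$ and $x_2(2)>x_3(0)$, each of these labels has joined a ring before time $2\theta$.

At later times only the innermost and outermost components of $\F$ remain. The same induction applies to them up to time $\bar s$. It needs only the bound $R_3'\ge v_3-O(\eta)$, which follows from \eqref{mean} and $W\ge W(s_0,\cdot)\ge0$.
\end{proof}

By Lemma \ref{lem:free} and (L3), ring $i$ carries the angular momentum $L_i$ until it touches another ring. Up to that time, (L2) and (L4) give $F=L_i^2|I_i|^{-2}R_i^{-3}$ on $I_i$, and hence
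\begin{equation}\label{ring}
|I_i(s)|\,R_i'(s)=\int_{I_i(s)}W(s_0,\cdot)\diff m+\int_{s_0}^s\frac{L_i^2}{|I_i(\sigma)|\,R_i(\sigma)^3}\diff\sigma .
\end{equation}

\begin{lem}\label{lem:unique}
Up to time $2\theta$, the paths $R_i$ and the sets $I_i$ do not depend on the choice of the limit or on the values of $\lambda$ on $(0,z_*)$.
\end{lem}
\begin{proof}
Compare two such solutions. Let $E(s)=\sum_i\sup_{[s_0,s]}|R_i-\widetilde R_i|$ and $D(s)=\sum_i|I_i(s)\triangle\widetilde I_i(s)|$. By Lemma \ref{lem:free}, a.e.\ label outside the cores follows its line until it meets a ring, and then joins it.

For $i=2,3$, let $V_i$ be the value of $V$ on the plateau immediately inside $\Sigma_i$. The labels of this plateau absorbed by ring $i$ are those with $z>\min_{\sigma\le s}(R_i(\sigma)-V_i\sigma)$. By \eqref{rough}, this absorption ends at a time $O(\delta)$, long before ring $i-1$ arrives. The absorbed sets for the two solutions differ in mass by at most $\eta E(s)$.

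Every other absorption takes place with relative speed at least $\delta/4$. The corresponding times therefore differ by at most $CE(s)$, and the labels concerned have total mass at most $\eta$. Thus $\int_{s_0}^sD\le C\eta E(s)$, with $C$ independent of $\eta$.

From \eqref{ring} we get $|R_i'-\widetilde R_i'|\le CD+C\int_{s_0}^s(D+E)$. Hence $E\le C\eta E+C\int_{s_0}^sE$, and $E=0$ for small $\eta$.
\end{proof}

After time $2\theta$, and until the first contact, ring 2 has a constant mass $M_2$, while ring 3 absorbs gas at rest. Their paths solve the smooth equations
\[
\overline R_2''=\frac{L_2^2}{M_2^2\,\overline R_2^{\,3}},\qquad(M_3\overline R_3')'=\frac{L_3^2}{M_3\,\overline R_3^{\,3}},\qquad M_3'=\lambda_*(\overline R_3)\,\overline R_3' .
\]
We denote by $\overline R_2,\overline R_3$ the solutions continued regardless of contacts. In the variables $s/\theta$ and $(R-1)/\theta^2$, they are $o(1)$-close to $x_2,x_3$ in $C^2$ on bounded intervals.

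Ring 1 is pushed from the inside by the plateau of speed $1$. For $2\theta<s<\bar s$ we have $R_1'<1$. Indeed, $W(s_0,\cdot)\le1$ on $I_1$ and $\int F\diff m\le C_0(L_2+L_3)$, so $\int_{I_1}(1-W)\diff m\ge\frac12-4C_0S>0$. The left endpoint of $I_1$ is therefore $y=R_1-s$. The labels being absorbed have $W=1$. As long as the right endpoint $q$ of $I_1$ does not change, \eqref{mean} gives
\begin{equation}\label{push}
\big(M(y)\,y'\big)'=\int_{I_1}F\diff m,\qquad M(y)=\int_y^q\lambda(z)\diff z .
\end{equation}
Before contact with ring 2, the right-hand side is zero. If the two rings \emph{fuse}, that is, if $I_1=I_2$, it equals $L_2^2/(MR_1^3)$.

\subsection{Steering the inner ring}
We now read \eqref{push} as an equation for the weight. Given a smooth path $R$ with $R'<1$, a number $L\in\{0,L_2\}$ and an initial mass, define $M(s)$ and $\lambda$ by
\begin{equation}\label{design}
\big(M(R'-1)\big)'=\frac{L^2}{MR^3},\qquad\lambda(R(s)-s)=\frac{M'}{1-R'}=\frac{MR''-L^2/(MR^3)}{(1-R')^2}.
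\end{equation}
This weight is smooth, and it is positive if $R''>L^2/(M^2R^3)$. With this weight, $y=R-s$ solves \eqref{push} with right-hand side $L^2/(MR^3)$.

We shall twice close the gap between two paths by the following procedure, performed in the variables $s/\theta$ and $(R-1)/\theta^2$. Suppose that the gap $g$ is positive and increasing near a time $\sigma_0$. Fix a smooth non-increasing $\zeta$ with $\zeta(0)=1$, positive on $[0,1)$ and zero on $[1,\infty)$. For $\sigma>\sigma_0$ replace $g$ by $g(\sigma_0)\zeta((\sigma-\sigma_0)/n)$, with $n\ge2$ so large that the second derivative is at most $1/2$. The corner at $\sigma_0$ is concave. It can therefore be smoothed in an arbitrarily small neighbourhood, preserving positivity and any strict continuous upper bound on $g''$ that holds on both sides. The duration $n$ depends only on an upper bound for $g(\sigma_0)$.

\emph{The first contact.} With the weight $\lambda_*$, ring 1 has $R_1''>0$ after time $2\theta$ and stays close to $x_1$ in the rescaled variables. It reaches the label $z_*$ at time $s_*=(4C_0+1+o(1))\theta$. Shortly after $s_*$ we close its gap to $\overline R_2$. We obtain a time $s_1>s_*+\theta$ and a smooth path $Q_1$, equal to the original path up to time $s_*$, such that
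\[
Q_1''>0,\qquad Q_1<\overline R_2\ \text{ for }s<s_1,\qquad Q_1=\overline R_2\ \text{ for }s\ge s_1 .
\]
Put $s_2=s_1+\theta$. Use \eqref{design} with $R=Q_1$ and $L=0$ to define the weight of the labels absorbed up to a time slightly after $s_2$.

\emph{The second contact.} Suppose that rings 1 and 2 fuse at time $s_2$. With the weight just defined, \eqref{push} determines a smooth motion for a short time afterwards. Both masses equal $1+o(1)$, so the acceleration of the fused ring is $3/4+o(1)$. Its gap to $\overline R_3$ is increasing, and $\overline R_3''=4+o(1)$. Closing this gap, we obtain a time $s_3$ and a smooth path $Q_2$ on $[s_2,S]$, where $S=s_3+\theta$. It agrees with the motion just described near $s_2$, and
\[
Q_2''>1/2,\qquad Q_2<\overline R_3\ \text{ on }[s_2,s_3),\qquad Q_2=\overline R_3\ \text{ on }[s_3,S].
\]
Use \eqref{design} with $R=Q_2$ and $L=L_2$ to define the weight of the labels absorbed after $s_2$. It agrees with the previous definition near the junction. It is positive because $M\ge2$ and $L_2^2/(M^2Q_2^3)\le1/4+o(1)$.

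Finally, extend the weight smoothly and positively to the remaining labels, as a multiple of $z$ near $0$. We call the result $\lambda_0$. Both rescaled gaps were bounded in terms of $\kappa$. Hence $S\le n_0(\kappa)\theta$, as announced, and the prescribed speeds are $O(\theta)$.

\emph{Perturbations.} Let $\omega$ be smooth, supported in $[s_1-\theta,s_2]$, and so small in $C^2$ that $Q_1-\omega$ still has positive acceleration and speed less than $1$. Replacing $Q_1$ by $Q_1-\omega$ gives a weight $\lambda_\omega$, which depends continuously on $\omega$ in $C^\infty$. For $L=0$ the quantity $M(1-R')$ is constant. Hence the mass of ring 1 is unchanged at times outside the support of $\omega$. In particular, the second contact and the total mass do not depend on $\omega$.

\section{Proofs of the main results}\label{sec:proofs}

By a \emph{limit for $\omega$} we mean a Lagrangian solution obtained from Proposition \ref{prop:limit} with the fixed weight $\lambda_\omega$, along some sequence $\eps_n=1/N_n\to0$. At least one exists for each $\omega$. We first examine what can happen at the first contact.

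\begin{lem}\label{lem:contact}
Let $\tau\in[s_1,s_2)$. Suppose that $Q_1-\omega<\overline R_2$ on $[2\theta,\tau)$ and $Q_1-\omega\ge\overline R_2$ on $[\tau,s_2]$. In a limit for $\omega$, let $\tau^*$ be the minimum of $s_2$ and the time at which rings 1 and 2 fuse. Then $\tau^*\ge\tau$, and on $(\tau,\tau^*)$
\[
R_1=R_2=Q_1-\omega=\overline R_2,\qquad G=0\ \text{ on }I_1,\qquad G=L_2/M_2\ \text{ on }I_2 .
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:unique} and uniqueness for the ordinary differential equations above, $R_1=Q_1-\omega$ and $R_2=\overline R_2$ up to time $\tau$. Hence $\tau^*\ge\tau$.

Let $\tau<s<\min\{\tau^*,\bar s\}$, and let $\Phi_1$ be a primitive of the mass function $M$ of ring 1. Equation \eqref{push} reads $\Phi_1(R_1-s)''=\int_{I_1}F\ge0$, whereas $\Phi_1(Q_1-\omega-s)''=0$. As $\Phi_1$ is increasing,
\[
R_2\ge R_1\ge Q_1-\omega\ge\overline R_2 .
\]
Rings 1 and 2 together carry the angular momentum $L_2$. By \eqref{mean} and (L4),
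\[
R_2''\le L_2^2M_2^{-2}R_2^{-3}\le\overline R_2'' ,
\]
so $R_2\le\overline R_2$. Thus all four paths coincide, and $\bar s>\tau^*$. It follows that $\int_{I_1}F=0$. By (L2), $G=0$ on $I_1$, and ring 2 carries all of $L_2$.
\end{proof}

For $\tau\in[s_1,s_2)$, let $R^\tau$ be the path of the fused ring, for the weight $\lambda_0$, when fusion occurs at time $\tau$. That is, $y=R^\tau-s$ solves
\begin{equation}\label{fused}
\Phi(y)''=f(s,y):=\frac{L_2^2}{M(y)(y+s)^3},\qquad R^\tau(\tau)=\overline R_2(\tau),\quad(R^\tau)'(\tau)=\overline R_2'(\tau).
\end{equation}
Here $M\ge2$ is the mass function of the fused ring and $\Phi$ is a primitive of $M$. This path is convex, and $M(1-(R^\tau)')$ decreases by at most $O(\theta)$. So it exists up to time $S$, with $0<(R^\tau)'<1$ and $R^\tau\ge1$. Let $Q=\overline R_2$ on $[s_1,s_2]$ and $Q=Q_2$ on $[s_2,S]$.

\begin{lem}\label{lem:lag}
There is $C>0$, independent of $\tau$, such that $0<Q-R^\tau\le C(s_2-\tau)$ on $(\tau,S]$.
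\end{lem}
\begin{proof}
The function $y_*=Q-s$ is $C^1$, and it has the same value and derivative as $y$ at $\tau$. On $[s_1,s_2]$ we have $\Phi(y_*)''=M_2\overline R_2''$, because the contribution of ring 1 vanishes by \eqref{design}. Thus
\[
\Phi(y_*)''=f(s,y_*)+k,\qquad k=\frac{L_2^2}{Q^3}\Big(\frac1{M_2}-\frac1{M(y_*)}\Big)\mathbf 1_{\{s<s_2\}} .
\]
The function $k$ is bounded, and it is positive for $s<s_2$. Since $M$ is decreasing, $-2\le\partial_yf\le C$. Therefore $\Delta=\Phi(y_*)-\Phi(y)$ satisfies
\[
\Delta''=k+c(s)\Delta,\qquad\Delta(\tau)=\Delta'(\tau)=0,\qquad-1\le c\le C .
\]
As $S<\pi$, Sturm's comparison theorem shows that the Duhamel kernel of this equation is positive. It is also bounded. Hence $0<\Delta\le C(s_2-\tau)$ on $(\tau,S]$, and the claim follows from $M\ge2$.
\end{proof}

Let $Y^\eps(\omega)=(X^\eps,G^\eps,F^\eps)$ be the viscous solution with weight $\lambda_\omega$, in mass coordinates. The cores occupy the same mass intervals for all $\omega$. These triples lie in a bounded set, on which the convergence in Proposition \ref{prop:limit}(1) is given by a metric $\mathbf d$. For fixed $\eps$, the map $\omega\mapsto Y^\eps(\omega)$ is continuous from $C^\infty$, by Theorem \ref{thm:visc} and dominated convergence.

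\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) holds for every weight $\lambda_\omega$, by Theorem \ref{thm:visc}. To prove part (2), let $\mathcal O$ be the set of perturbations $\omega\ge0$ whose positivity set is $(s_1-\theta,\tau(\omega))$ for some $\tau(\omega)\in(s_1,s_2)$. Lemma \ref{lem:contact} applies to them with $\tau=\tau(\omega)$.

\underline{Case 1: some limit for some $\omega\in\mathcal O$ has $\tau^*>\tau(\omega)$.} During $(\tau(\omega),\tau^*)$, rings 1 and 2 have the same position and different values of $G$. By Proposition \ref{prop:limit}(2), the theorem holds with the weight $\lambda_\omega$.

\underline{Case 2: every limit for every $\omega\in\mathcal O$ has $\tau^*=\tau(\omega)$.} Consider such a limit, and write $\tau=\tau(\omega)$. Since $\omega=0$ after $\tau$, rings 1 and 2 have the same position and velocity at time $\tau$. Their mass function from then on is that of $\lambda_0$. The fused ring therefore follows $R^\tau$ up to time $\bar s$. By Lemma \ref{lem:lag}, $R^\tau<Q\le\overline R_3$, so it never touches ring 3. Consequently, for a.e.\ $s\in(s_3,S)$,
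\begin{equation}\label{near}
0<R_3-R_2\le C(s_2-\tau),\qquad G\le2/3\ \text{ on }\Sigma_2,\qquad G\ge3/2\ \text{ on }\Sigma_3 .
\end{equation}

Choose $s_1<\tau_1<\tau_2<\dots$ with $\tau_n\to s_2$, and smooth functions $\phi_n\ge0$ with positivity sets $(s_1-\theta,\tau_n)$. We construct $\omega_n=\sum_{j\le n}c_j\phi_j$, with $c_j>0$, by induction. Take $c_1$ small. Given $\omega_n\in\mathcal O$, choose a limit $Y_n$ for $\omega_n$, and then $\eps_n=1/N_n<1/n$ such that
\[
\mathbf d(Y^{\eps_n}(\omega_n),Y_n)<1/n
\]
and such that the smallness condition in Theorem \ref{thm:visc} holds strictly. Both properties remain true in a closed $C^\infty$-neighbourhood $\mathcal V_n$ of $\omega_n$. We take $\mathcal V_n$ to consist of admissible perturbations, to have diameter at most $2^{-n}$, and to lie in $\mathcal V_{n-1}$ if $n>1$. Now choose $c_{n+1}>0$ so small that $\omega_{n+1}$ is an interior point of $\mathcal V_n$.

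The sequence $\omega_n$ converges in $C^\infty$ to some $\omega_\infty\in\bigcap_n\mathcal V_n$. For the single weight $\lambda_{\omega_\infty}$ we then have
\[
\mathbf d(Y^{\eps_n}(\omega_\infty),Y_n)<1/n\qquad\text{for all }n .
\]
By Proposition \ref{prop:limit}, a subsequence of $Y^{\eps_n}(\omega_\infty)$ converges to a limit $Y$ for $\omega_\infty$. The corresponding $Y_n$ converge to $Y$ as well. They satisfy \eqref{near} with $\tau=\tau_n$, and the bounds on $G$ are preserved by weak convergence. Hence, for a.e.\ $s\in(s_3,S)$, the cores $\Sigma_2$ and $\Sigma_3$ have the same position in $Y$, while $G\le2/3$ on $\Sigma_2$ and $G\ge3/2$ on $\Sigma_3$. By Proposition \ref{prop:limit}(2), the theorem holds with the weight $\lambda_{\omega_\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuum}]
Take the weight $\lambda_0$ and fix $\tau\in(s_1,s_2)$. Let $\phi$ be smooth, positive on $(s_1-\theta,\tau)$, negative on $(\tau,s_2)$ and zero elsewhere. For large $n$, let $Y_n$ be a limit for $\phi/n$. Since $Q_1-\phi/n>\overline R_2$ on $(\tau,s_2)$, Lemma \ref{lem:contact} forces $\tau^*=\tau$.

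After fusion the ring solves \eqref{push}. Its weight, initial position and initial momentum converge, as $n\to\infty$, to those in \eqref{fused}. On $[2\theta,s_2]$ the position of $\Sigma_2$ in $Y_n$ therefore converges to the path which equals $\overline R_2$ before $\tau$ and $R^\tau$ after $\tau$.

Choose $\eps_n\to0$ with $\mathbf d(Y^{\eps_n}(\phi/n),Y_n)<1/n$. By Proposition \ref{prop:limit}, a subsequence converges to a measure solution with weight $\lambda_0$ in which $\Sigma_2$ follows this path. By Lemma \ref{lem:lag}, the path leaves $\overline R_2$ exactly at time $\tau$. Different values of $\tau$ thus give different quantile functions, and hence different densities.
\end{proof}

\appendix
\section{Existence of the viscous solutions}\label{app}

Here we prove Theorem \ref{thm:visc}.

\underline{Step 1: local theory.} Regular solutions conserve momentum. For zero momentum, \eqref{NS} is equivalent to
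\begin{equation}\label{log}
\partial_t\log\rho+u\cdot\nabla\log\rho=-\DIV u,\qquad\partial_tu-\eps\DIV\D u=\eps(\D u)\nabla\log\rho-u\cdot\nabla u-\kappa u .
\end{equation}
Put $\vartheta=\log\rho+\langle x\rangle-c$, with $c$ chosen so that $\vartheta(0,\cdot)\in C_c^\infty$. Then \eqref{log} couples a transport equation for $\vartheta$ to a parabolic system with constant principal part. The standard energy method \cite{VH} gives a local solution $(\vartheta,u)\in C([0,t_1];H^k)$ for all $k\ge3$. By the Moser inequalities,
\[
\frac{\diff}{\diff t}\|(\vartheta,u)\|_{H^k}^2\le C\big(k,\eps,\|u\|_{W^{1,\infty}},\|\nabla\vartheta\|_\infty\big)\,\|(\vartheta,u)\|_{H^k}^2 .
\]
If $u$ and $\nabla\log\rho$ are bounded, Duhamel's formula for the Lam\'e operator gives
\[
\|\nabla u(t)\|_\infty\le C_\eps+C_\eps\int_0^t(t-t')^{-1/2}\|\nabla u(t')\|_\infty\diff t',
\]
which bounds $\nabla u$. So the solution continues as long as $u$ and $\nabla\log\rho$ stay bounded.

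For two regular solutions, in any dimension, estimate the differences of $\log\rho$ and of $u$ in $L^2(e^{-\langle x\rangle}\diff x)$. Integrate by parts in the term of the velocity equation which contains the gradient of the difference of $\log\rho$. The gradient of the difference of $u$ is absorbed by the dissipation, and Gr\"onwall's lemma applies. This gives uniqueness, and hence rotational symmetry. Together with the bounds below and interpolation, it also gives continuous dependence on the data.

\underline{Step 2: polar form.} With $D_t=\partial_t+a\partial_r$, system \eqref{log} gives
\begin{align}
D_ta+\kappa a-b^2/r&=\eps(a_{rr}+a_r/r-a/r^2)+Za_r,\label{a}\\
D_tb+\kappa b+ab/r&=\tfrac\eps2(b_{rr}+b_r/r-b/r^2)+\tfrac12Z(b_r-b/r),\label{b}\\
D_tZ&=-\eps(a_{rr}+a_r/r-a/r^2)-Za_r.\notag
\end{align}
Adding the first and third equations proves \eqref{BD}. The function $B=b/\sqrt r$ solves
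\begin{equation}\label{B}
B_t+\Big(a-\frac Z2\Big)B_r-\frac\eps2\Big(B_{rr}+\frac2rB_r\Big)+\Big(\kappa+\frac{6a+Z}{4r}+\frac{3\eps}{8r^2}\Big)B=0 .
\end{equation}
The functions $a,b,B$ vanish at $r=0$ and at infinity. For fixed $\eps$, the zero-order coefficient in \eqref{B} is bounded below. So the comparison principle applies, and in particular $B\ge0$.

\underline{Step 3: uniform bounds.} Put $\Lambda=3+3\kappa$, $A=2\Lambda+4$ and $c_0=2(1+2A)^2$. Consider a time interval $[0,t_1]$, with $t_1\le1/(4c_0)$, on which $|a|,|Z|\le A$. Since
\[
\frac{1+2A}r-\frac{3\eps}{8r^2}\le\frac{2(1+2A)^2}{3\eps},
\]
the function $e^{8At}e^{(r-1/2+c_0t)/\eps}$ is a supersolution of \eqref{B} for all $r>0$. The function $e^{8At}$ is a supersolution for $r\ge1/4$, which includes the region where it is the smaller of the two. Initially $B\le2\Lambda$, and $B=0$ for $r\le1/2$. Hence
\[
0\le B\le2\Lambda e^{8At}\min\{1,e^{(r-1/2+c_0t)/\eps}\}.
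\]

If $e^{8At}\le2$, this gives the last bound in \eqref{bounds}, and in particular $b^2/r\le16\Lambda^2$. The maximum principle for \eqref{a} gives $|a|\le\Lambda+16\Lambda^2t$. From \eqref{BD} we get $|a+Z|\le\Lambda+1+(16\Lambda^2+\kappa A)t$. For $t\le T_0(\kappa)$, these estimates yield $|a|\le\Lambda+1$ and $|Z|\le2\Lambda+3$, which strictly improve the assumed bounds.

Finally, $b\le4\Lambda$ for $r\le1$, and the maximum principle for \eqref{b} on $r\ge1$ gives $b\le4\Lambda e^{2At}$. Thus \eqref{bounds} holds, and by Step 1 the solution exists on $[0,T_0]$. \qed

\end{document}
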